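\documentclass[11pt]{article}

\usepackage{amssymb,latexsym,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\prf}{\noindent{\bf Proof.}\ }
\newcommand{\prfe}{\hspace*{\fill}$\Box$\par\smallskip}

\begin{document}

\title{Stable star clusters with arbitrarily large central redshift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the spherically symmetric Einstein-Vlasov system has linearly
stable steady states of finite mass and radius with any prescribed central
redshift. This answers a question raised by {\sc Bisnovatyi-Kogan} and
{\sc Thorne} in 1970. The result follows from a general criterion:
an isotropic steady state which decreases with the particle energy is
linearly stable against spherical perturbations if no circular orbit inside
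it is faster than a quarter of the speed of light. For the proof we apply
the reduction from a kinetic to a fluid functional, as used by
{\sc Fi\v{r}t} and {\sc Rein} for flat galaxies, to each energy level
separately. We also obtain a rigorous counterexample to the binding energy
hypothesis.
\end{abstract}

\section{Introduction}
A dense cluster of stars in which encounters can be neglected is described
in general relativity by the Einstein-Vlasov system. We assume spherical
symmetry, set the speed of light, the gravitational constant, and the rest
mass of a star equal to one, and write the metric as
\[
\mathrm{d}s^2=-e^{2\mu(t,r)}\mathrm{d}t^2+e^{2\lambda(t,r)}\mathrm{d}r^2
+r^2\mathrm{d}\Omega^2 .
\]
The number density $f(t,x,v)$ of the stars on phase space is invariant under
simultaneous rotations of $x,v\in\mathbb{R}^3$. With $r=|x|$,
$w=x\cdot v/r$, and $\vv=\sqrt{1+|v|^2}$ the equations are
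\[
\partial_t f+e^{\mu-\lambda}\frac{v}{\vv}\cdot\nabla_x f
-\left(\dot\lambda\, w+e^{\mu-\lambda}\mu'\vv\right)
\frac{x}{r}\cdot\nabla_v f=0,
\]
\[
e^{-2\lambda}(2r\lambda'-1)+1=8\pi r^2\rho_f,\qquad
e^{-2\lambda}(2r\mu'+1)-1=8\pi r^2p_f,
\]
\[
\dot\lambda=-4\pi r e^{\lambda+\mu}j_f,
\]
where
\[
\rho_f=\int\vv f\dd v,\qquad p_f=\int\frac{w^2}{\vv}f\dd v,\qquad
j_f=\int wf\dd v .
\]
We require that $\lambda=0$ at $r=0$ and that $\lambda,\mu\to0$ as
$r\to\infty$; see \cite{Rrev} for background. An isotropic steady state
$(f_0,\lambda_0,\mu_0)$ has the form
\[
f_0=\phi(E),\qquad E=e^{\mu_0(r)}\vv .
\]
Light emitted at rest at its center reaches a distant observer with
the redshift
\[
z=e^{-\mu_0(0)}-1 .
\]

How large can $z$ be if the cluster is to be stable? This became an issue
when {\sc Hoyle} and {\sc Fowler} \cite{HF} proposed such clusters as an
explanation for the redshifts of quasars. {\sc Ipser} and {\sc Thorne}
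\cite{IT} developed the linear theory of spherical perturbations, and for
the standard families of models numerical work placed the onset of
instability near $z=0.5$ \cite{I,ST}. On the other hand,
{\sc Bisnovatyi-Kogan} and {\sc Zel'dovich} \cite{BZ} found clusters whose
field is locally weak but whose central redshift is unbounded.
{\sc Bisnovatyi-Kogan} and {\sc Thorne} \cite{BT} asked whether
configurations with arbitrarily large central redshift can be stable. They
could treat gas spheres, but for collisionless clusters their tests were
inconclusive. Numerical evidence for a positive answer was given later in
\cite{RST,MR}.

The rigorous results known to us do not decide the question.
{\sc Had\v{z}i\'c} and {\sc Rein} \cite{HR1,HR2} proved linear stability
if the ansatz function is fixed and $z$ is sufficiently small.
{\sc Had\v{z}i\'c}, {\sc Lin}, and {\sc Rein} \cite{HLR} proved, for a
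general class of bounded ansatz functions, linear {\em instability} if the
ansatz function is fixed and $z$ is sufficiently large.
{\sc G\"unther}, {\sc Rein}, and {\sc Straub} \cite{GRS} derived a
Birman-Schwinger principle and used it to obtain stable shells of small mass
around a black hole.

In the present paper we answer the question in the affirmative. We prove
that every compactly supported isotropic steady state with $\phi'<0$ on its
support and
\begin{equation}\label{crit}
r\mu_0'(r)\le\frac1{16}\quad\mbox{on the support}
\end{equation}
is linearly stable. The quantity $r\mu_0'$ is the square of the speed of a
circular orbit, as measured by a static observer. Since
$\ln(1+z)=\int_0^\infty\mu_0'\dd r$, condition (\ref{crit}) does not bound
$z$. Indeed, it holds for all steady states of the form
\[
f_0=\left((E_0/E)^{\nu}-1\right)_+,\qquad \nu\ge101,
\]
and along each of these families $z$ takes every value in $]0,\infty[$.
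As in \cite{BT,IT}, stability always refers to the linearized system and to
spherically symmetric perturbations.

Our starting point is the reduction procedure which {\sc Fi\v{r}t} and
{\sc Rein} \cite{FR} use for flat Newtonian galaxies and which goes back to
\cite{Rred,Wo}. One first minimizes the relevant functional over all phase
space densities which induce the same spatial density, and what remains is
the energy of a fluid. For the Einstein-Vlasov system this shows that a
cluster is stable if a certain barotropic star is \cite{HLR,I}. In our
examples that star is nearly isothermal and extremely concentrated, so it
cannot be expected to be stable. We therefore reduce each set $\{E<a\}$ on
its own. The result is the energy of a continuum of degenerate Fermi gases,
coupled only by gravity, each of which keeps its own particle number.

In the Newtonian case such a decomposition is the multiple water-bag model of
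{\sc Doremus}, {\sc Feix}, and {\sc Baumann} \cite{DFB}, and a Hardy
inequality on each energy level is central to the work of {\sc Lemou},
{\sc M\'ehats}, and {\sc Rapha\"el} \cite{LMR}. Two difficulties are new here.
Firstly, the volume element depends on the perturbation, which couples the
constraints for different levels. Secondly, for large $z$ the high levels are
ultrarelativistic near the center, however weak the field is locally, and
the Newtonian choice of multiplier fails for them.

In the next section we set up the linearized system and carry out the
reduction. Section~3 contains the main estimate, the coercivity of the
reduced functional. In Section~4 we deduce stability and construct the
clusters with large redshift. In the last section we disprove the
hypothesis, going back to {\sc Zel'dovich} and {\sc Podurets} \cite{ZP},
that along a family of steady states stability is lost at the first maximum
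of the binding energy.

\section{The free energy and its reduction}
By a {\em steady state} we mean a non-trivial static solution with
$\lambda_0,\mu_0\in C^2([0,\infty[)$ and $f_0=\phi(E)$, where for some
$E_0\in]0,1[$,
\[
\phi\in C(]0,\infty[)\cap C^1(]0,E_0[),\qquad
\phi'<0\ \mbox{on}\ ]0,E_0[,\qquad \phi=0\ \mbox{on}\ [E_0,\infty[ .
\]
The function $\mu_0$ is strictly increasing, the set $D:=\{E<E_0\}$ is
bounded, and the radius $R$ of the cluster is given by $e^{\mu_0(R)}=E_0$.
We write $\rho_0,p_0$ for the density and pressure of $f_0$ and put
\[
m(r):=4\pi\int_0^r s^2\rho_0\dd s,\qquad
u:=r\mu_0',\qquad h:=r(\lambda_0'+\mu_0'),
\]
so that $e^{-2\lambda_0}=1-2m/r$. Constants denoted by $C$ may depend on the
steady state. We first record the relations among these quantities which
will be needed.

\begin{lem}\label{basic}
On $]0,R[$ the following holds.
\begin{itemize}
\item[\rm(a)]
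$u=e^{2\lambda_0}(m/r+4\pi r^2p_0)$ and
$h=4\pi r^2e^{2\lambda_0}(\rho_0+p_0)$. Moreover,
$4\pi r^3\rho_0\le3m$ and $0<h\le3u$.
\item[\rm(b)]
$e^{\mu_0}\int w^2|\phi'(E)|\dd v=\rho_0+p_0$ and $rp_0'=-(\rho_0+p_0)u$.
\item[\rm(c)]
$ru'\ge h(1+u)-u-2u^2$.
\end{itemize}
\end{lem}
\prf
The identities in (a) are the field equations. Since $\mu_0$ increases and
$\phi$ decreases, $\rho_0$ is decreasing, and the inequalities follow.
For (b) we integrate $w\vv\,\partial_w f_0=e^{\mu_0}w^2\phi'(E)$ by parts,
where $\partial_w=\frac xr\cdot\nabla_v$, and then differentiate the
definition of $p_0$. Finally, by (a), (b), and $r\lambda_0'=h-u$,
\[
ru'=2(h-u)u+(h-u)+8\pi r^2e^{2\lambda_0}p_0-hu ,
\]
which implies (c).
\prfe

From now on $f$ denotes a perturbation of $f_0$. Let $\mathcal H$ be the
Hilbert space of real, spherically symmetric functions on $D$, extended by
zero, with the norm
\[
\|f\|^2:=\iint_D\frac{e^{\lambda_0}}{|\phi'(E)|}f^2\dd v\dd x .
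\]
The linearized system reads
\begin{equation}\label{lin}
\partial_tf+\mathcal Tf
=\phi'(E)\left(e^{\mu_0}\frac{w^2}{\vv}\,k_f
+e^{2\mu_0-\lambda_0}w\,\mu_f'\right),
\end{equation}
where
$\mathcal T:=e^{-\lambda_0}(\nabla_vE\cdot\nabla_x-\nabla_xE\cdot\nabla_v)$
and
\[
m_f:=4\pi\int_0^rs^2\rho_f\dd s,\qquad
\lambda_f:=e^{2\lambda_0}\frac{m_f}{r},\qquad
k_f:=-4\pi re^{\lambda_0+\mu_0}j_f,
\]
\[
r\mu_f':=4\pi r^2e^{2\lambda_0}p_f+(1+2u)\lambda_f .
\]
The associated free energy, cf.\ \cite{HLR,HR1,IT}, is
\[
\mathcal A(f):=\|f\|^2-\mathcal P(\lambda_f),\qquad
\mathcal P(\lambda):=\int_0^Re^{\mu_0-\lambda_0}(1+2u)\,\lambda^2\dd r .
\]
Let $I:=]e^{\mu_0(0)},E_0[$. For $\psi\in C^1(\overline I)$ we define
\[
\mathcal C_\psi(f):=\iint_De^{\lambda_0}
\bigl(\psi(E)f+\Psi(E)\lambda_f\bigr)\dd v\dd x,\qquad
\Psi(E):=\int_E^{E_0}\psi\,|\phi'|\dd a .
\]
This is the first variation of the Casimir functional
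$\iint e^{\lambda}\chi(f)\dd v\dd x$ with $\chi\circ\phi=\Psi$. Our
constraint set is
\[
\mathcal F:=\left\{f\in\mathcal H\mid\mathcal C_\psi(f)=0\
\mbox{for all}\ \psi\in C^1(\overline I)\right\}.
\]
It contains in particular the linearly dynamically accessible perturbations
considered in \cite{HLR,HR1}. The next lemma is essentially known; we
include a proof under our assumptions.

\begin{lem}\label{cons}
The quadratic form $\mathcal A$ and the functionals $\mathcal C_\psi$ are
bounded on $\mathcal H$. Equation {\rm(\ref{lin})} generates a strongly
continuous group on $\mathcal H$ which preserves all of them.
\end{lem}
\prf
Since $\phi'\in L^1(I)$, the function $\int|\phi'(E)|\dd v$ is bounded. By
the Cauchy-Schwarz inequality the $L^2(\mathbb{R}^3)$ norms of
$\rho_f,p_f,j_f$ are at most $C\|f\|$, and hence
\begin{equation}\label{lamb}
|\lambda_f(r)|\le C\|f\|\,r^{1/2}.
\end{equation}
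Thus $\mathcal A$, $\mathcal C_\psi$, and the right hand side of (\ref{lin})
are bounded on $\mathcal H$. The flow of $\mathcal T$ preserves $E$ and the
measure $e^{\lambda_0}\dd v\dd x$. It therefore induces a unitary group on
$\mathcal H$, and (\ref{lin}) is a bounded perturbation of the corresponding
equation.

By density it suffices to prove the conservation laws for data in the domain
of $\mathcal T$. If $g\in C^1(\overline D)$ is spherically symmetric and even
in $v$, then
\begin{equation}\label{weak}
\frac{\mathrm d}{\mathrm dt}\iint e^{\lambda_0}gf\dd v\dd x
=\iint e^{\lambda_0}\left(f\,\mathcal Tg
+g\,e^{\mu_0}\phi'(E)\frac{w^2}{\vv}k_f\right)\dd v\dd x .
\end{equation}
We first take $g=e^{-\lambda_0}\vv\theta(r)$ with
$\theta(r)=\int_r^R\zeta\dd s$ and $\zeta\in C_c(]0,R[)$. Then
$\mathcal Tg=e^{\mu_0-2\lambda_0}w\,(\theta'-h\theta/r)$, and by
Lemma~\ref{basic} the two terms in (\ref{weak}) which contain the
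undifferentiated $\theta$ on the right hand side cancel. We obtain
$\partial_tm_f=-4\pi r^2e^{\mu_0-\lambda_0}j_f$, that is,
$\partial_t\lambda_f=k_f$.

Next we take $g=\psi(E)$. Then $\mathcal Tg=0$ and
\[
\int\psi(E)e^{\mu_0}\phi'(E)\frac{w^2}{\vv}\dd v
=\int w\,\partial_w\Psi(E)\dd v=-\int\Psi(E)\dd v ,
\]
so $\mathcal C_\psi$ is conserved. Lastly,
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|f\|^2
=-\int\left(e^{\lambda_0+\mu_0}p_fk_f+e^{2\mu_0}j_f\mu_f'\right)\dd x
=\int_0^Re^{\mu_0-\lambda_0}(1+2u)\lambda_fk_f\dd r ,
\]
because the terms containing $p_fj_f$ cancel. Hence $\mathcal A$ is
conserved.
\prfe

We turn to the reduction. For $a\in I$ let $R_a\in]0,R[$ be defined by
$e^{\mu_0(R_a)}=a$. For $r<R_a$ the set $\{v\mid E<a\}$ is a ball. The speed
$\beta_a$ of the particles on its boundary and its volume $n_a$ are given by
\[
\beta_a^2=1-\frac{e^{2\mu_0}}{a^2},\qquad
n_a=\frac{4\pi}{3}\left(a^2e^{-2\mu_0}-1\right)^{3/2};
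\]
for $r\ge R_a$ we put $n_a=0$. We refer to $\{E<a\}$ as the {\em layer} $a$.
It is a degenerate Fermi gas with number density $n_a$, and $f_0$ is the
superposition of the layers with the weight $|\phi'(a)|\dd a$.
Differentiation gives
\begin{equation}\label{layer}
\partial_an_a=\frac{3n_a}{a\beta_a^2},\qquad
\frac{rn_a'}{n_a}=-\frac{3u}{\beta_a^2},\qquad
r(\beta_a^2)'=-2u(1-\beta_a^2).
\end{equation}
The mean of $w^2$ over the sphere $\{v\mid E=a\}$ equals
$a^2e^{-2\mu_0}\beta_a^2/3$, so Lemma~\ref{basic}~(b) becomes
\begin{equation}\label{enth}
\int_Ia\,|\phi'(a)|\,n_a\dd a=e^{\mu_0}(\rho_0+p_0).
\end{equation}

The reduced functional acts on measurable families
$\sigma=(\sigma_a(r))_{a\in I}$ of spatial densities with $\sigma_a=0$ for
$r\ge R_a$, where $\sigma_a$ stands for the perturbation of $n_a$. We define
\[
\mathcal K(\sigma):=4\pi\int_Ia\,|\phi'(a)|\,K_a\dd a,\qquad
K_a:=\int_0^{R_a}r^2e^{\lambda_0}\frac{\beta_a^2}{3n_a}\sigma_a^2\dd r,
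\]
\[
\rho_\sigma:=e^{-\mu_0}\int_Ia\,|\phi'(a)|\,\sigma_a\dd a ,
\]
and we obtain $m_\sigma,\lambda_\sigma$ from $\rho_\sigma$ in the same way as
$m_f,\lambda_f$ from $\rho_f$. The reduced functional is
\[
\mathcal A^{\mathrm r}(\sigma):=\mathcal K(\sigma)-\mathcal P(\lambda_\sigma),
\]
and the reduced constraint set $\mathcal F^{\mathrm r}$ consists of all
$\sigma$ with $\mathcal K(\sigma)<\infty$ and
\begin{equation}\label{number}
\int_0^{R_a}r^2e^{\lambda_0}(\sigma_a+n_a\lambda_\sigma)\dd r=0\quad
\mbox{for almost all}\ a\in I .
\end{equation}
The two functionals are related as follows.

\begin{thm}\label{reduction}
\begin{itemize}
\item[\rm(a)]
For $f\in\mathcal F$ let $f_a(r)$ be the mean of $f(x,\cdot)$ over the sphere
$\{v\mid E=a\}$, and let $\sigma_a:=f_a\,\partial_an_a/|\phi'(a)|$. Then
$\sigma\in\mathcal F^{\mathrm r}$, $\lambda_\sigma=\lambda_f$, and
$\mathcal A(f)\ge\mathcal A^{\mathrm r}(\sigma)$.
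\item[\rm(b)]
Every $\sigma\in\mathcal F^{\mathrm r}$ arises in this way from some
$f\in\mathcal F$ with $\mathcal A(f)=\mathcal A^{\mathrm r}(\sigma)$.
\end{itemize}
\end{thm}
\prf
Polar coordinates in $v$ give
\[
\int\psi(E)f\dd v=\int_I\psi\,|\phi'|\,\sigma_a\dd a,\qquad
\int_{\{E<E_0\}}\Psi(E)\dd v=\int_I\psi\,|\phi'|\,n_a\dd a .
\]
The choice $\psi(E)=E$ shows that $\rho_f=\rho_\sigma$. Since $\psi$ is
arbitrary and $\phi'\ne0$ on $I$, the vanishing of all $\mathcal C_\psi(f)$
is equivalent to (\ref{number}). By Jensen's inequality on each sphere and
(\ref{layer}),
\[
\int\frac{f^2}{|\phi'(E)|}\dd v
\ge\int_I\frac{f_a^2\,\partial_an_a}{|\phi'(a)|}\dd a
=\int_Ia\,|\phi'(a)|\frac{\beta_a^2}{3n_a}\sigma_a^2\dd a ,
\]
where only those $a$ with $R_a>r$ contribute. Hence
$\|f\|^2\ge\mathcal K(\sigma)$, and (a) is proven. For (b) we let $f$ take the
constant value $|\phi'(a)|\sigma_a/\partial_an_a$ on each sphere, so that
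equality holds above.
\prfe

\section{Coercivity of the reduced functional}
Throughout this section $\sigma\in\mathcal F^{\mathrm r}$ is fixed. As in the
theory of stellar pulsations \cite{Ch} we pass to Lagrangian displacements,
but now there is one for each layer:
\[
q_a(r):=-\int_0^rs^2e^{\lambda_0}(\sigma_a+n_a\lambda_\sigma)\dd s,\qquad
\xi_a:=\frac{q_a}{r^2e^{\lambda_0}n_a}\quad\mbox{on}\ ]0,R_a[ .
\]
By (\ref{number}), $q_a=0$ on $[R_a,\infty[$ for almost all $a$. By
(\ref{lamb}), Theorem~\ref{reduction}~(b), and the Cauchy-Schwarz inequality,
\begin{equation}\label{apriori}
r^{-1/2}|\lambda_\sigma(r)|+\int_I|\phi'(a)|\int_0^{R}|q_a'|\dd s\dd a
\le C\,\mathcal K(\sigma)^{1/2}.
\end{equation}
For a family $g=(g_a)$ and $0<r<R$ we define
\[
[g]:=\frac{e^{-\mu_0}}{\rho_0+p_0}\int_Ia\,|\phi'(a)|\,n_a\,g_a\dd a .
\]
According to (\ref{enth}) this is an average with respect to a probability
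measure. We first show that the perturbation of the metric is determined by
the average displacement at the same radius.

\begin{lem}\label{metric}
On $]0,R[$ we have $r\lambda_\sigma=-h\,[\xi]$, and
\[
\mathcal P(\lambda_\sigma)
=4\pi\int_0^Re^{\lambda_0+\mu_0}(\rho_0+p_0)\,h\,(1+2u)\,[\xi]^2\dd r .
\]
\end{lem}
\prf
By Lemma~\ref{basic}~(a) and (\ref{enth}),
\[
\left(e^{\lambda_0+\mu_0}m_\sigma\right)'
=4\pi r^2e^{\lambda_0+\mu_0}\bigl(\rho_\sigma+(\rho_0+p_0)\lambda_\sigma\bigr)
=-4\pi\int_Ia\,|\phi'(a)|\,q_a'\dd a .
\]
Integration from $0$ to $r$ yields $m_\sigma=-4\pi r^2(\rho_0+p_0)[\xi]$.
Both assertions now follow from the formula for $h$.
\prfe

The following estimate for a single layer is the main step. It holds for all
speeds $\beta_a\in]0,1[$, which is why the redshift does not enter our
criterion.

\begin{lem}\label{hardy}
Assume {\rm(\ref{crit})}, and let $b_a:=\frac9{11}\beta_a^2$. Then for almost
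all $a\in I$,
\[
K_a\ge\int_0^{R_a}e^{\lambda_0}n_a
\left(h\,(1+b_a)^2\xi_a^2+\frac{5}{528}\,h\,\xi_a^2
+2(b_a-u)\,\xi_a\,r\lambda_\sigma\right)\dd r .
\]
\end{lem}
\prf
We fix $a$ such that $K_a<\infty$ and (\ref{number}) holds, and we drop the
index $a$ from $n,\beta,b,q,\xi$. Let $c:=9/11$, so that $b=c\beta^2$, and let
\[
G:=b-u,\qquad F:=\frac{G}{r^3e^{\lambda_0}n},\qquad
X:=-\frac{r\sigma_a}{n}=\frac{q'}{re^{\lambda_0}n}+r\lambda_\sigma .
\]
The integrand of $K_a$ is $e^{\lambda_0}n\beta^2X^2/3$. Since
$\beta^2X^2/3\ge2G\xi X-3G^2\xi^2/\beta^2$,
\begin{align}
e^{\lambda_0}n\frac{\beta^2}{3}X^2
&\ge F\,(q^2)'+e^{\lambda_0}n
\left(2G\xi\,r\lambda_\sigma-\frac{3G^2}{\beta^2}\xi^2\right)\nonumber\\
&=(Fq^2)'+e^{\lambda_0}n\left(V\xi^2+2G\xi\,r\lambda_\sigma\right),
\label{picone}
\end{align}
where
\[
V:=G\left(3+r\lambda_0'+\frac{rn'}{n}-\frac{3G}{\beta^2}\right)-rG' .
\]
By (\ref{layer}) the two singular terms in the bracket add up to the constant
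$-3c$, and $-rG'=2cu-2bu+ru'$. With $r\lambda_0'=h-u$ and
Lemma~\ref{basic}~(c) we find that
\begin{align*}
V&\ge(b-u)(3-3c+h-u)+2cu-2bu+h(1+u)-u-2u^2\\
&=h+b\,(3-3c+h-3u)+u\,(5c-4-u)\\
&=h\,(1+b)^2+b\,\bigl(3-3c-3u-h(1+b)\bigr)+u\,(5c-4-u).
\end{align*}
Now we use $0\le b\le c$, $h\le3u$, and $u\le1/16$. These imply that
\[
3u+h(1+b)\le3u(2+c)\le\frac{93}{176}<\frac{96}{176}=3-3c
\]
and
\[
u\,(5c-4-u)\ge\left(\frac1{11}-\frac1{16}\right)u
=\frac{5u}{176}\ge\frac{5h}{528}.
\]
Hence $V\ge h(1+b)^2+5h/528$.

It remains to show that $Fq^2$ vanishes at both ends of $]0,R_a[$. Since
$K_a<\infty$ and $\lambda_\sigma$ is bounded,
\[
\int_0^{R_a}\frac{\beta^2}{r^2n}\,(q')^2\dd r<\infty,\qquad q(0)=q(R_a)=0 .
\]
At $r=0$ both $\beta$ and $n$ are positive, so $q^2=o(r^3)$ by the
Cauchy-Schwarz inequality. Since $\mu_0'(R_a)>0$, the functions $\beta^2$ and
$n$ are near $R_a$ comparable to $R_a-r$ and $(R_a-r)^{3/2}$ respectively,
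and the same inequality gives $q^2=o((R_a-r)^{3/2})$. In both cases
$Fq^2\to0$.

We integrate (\ref{picone}) over $[\delta,R_a-\delta]$ and let $\delta\to0$.
The term with $V\geq0$ converges by monotone convergence. The last term
equals $2Gq\lambda_\sigma/r$ and is integrable by (\ref{apriori}).
\prfe

We can now add up the layers.

\begin{thm}\label{coercive}
Assume {\rm(\ref{crit})}. Then
\[
\mathcal A^{\mathrm r}(\sigma)\ge\frac1{120}\,\mathcal P(\lambda_\sigma)\quad
\mbox{for}\ \sigma\in\mathcal F^{\mathrm r},\qquad
\mathcal A(f)\ge\frac1{121}\,\|f\|^2\quad\mbox{for}\ f\in\mathcal F .
\]
\end{thm}
\prf
We multiply the estimate in Lemma~\ref{hardy} by $4\pi a|\phi'(a)|$ and
integrate over $I$. The order of integration can be changed, because the
quadratic terms are non-negative and the remaining term is absolutely
integrable by (\ref{apriori}). Together with Lemma~\ref{metric} this gives
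\[
\mathcal A^{\mathrm r}(\sigma)\ge
4\pi\int_0^Re^{\lambda_0+\mu_0}(\rho_0+p_0)\,h\,
\left(S+\frac5{528}[\xi^2]\right)\dd r ,
\]
where
\begin{align*}
S&:=\left[(1+b)^2\xi^2\right]-2\,[(b-u)\xi]\,[\xi]-(1+2u)[\xi]^2\\
&\phantom{:}=\left[(1+b)^2\xi^2\right]-[(1+b)\xi]^2+[b\xi]^2 .
\end{align*}
Here the terms containing $u$ have cancelled, since $u$ does not depend on
$a$. By Jensen's inequality $S\ge0$ and $[\xi^2]\ge[\xi]^2$. Since
$1+2u\le9/8$, Lemma~\ref{metric} shows that
\[
\mathcal A^{\mathrm r}(\sigma)\ge\frac5{528}\cdot\frac89\,
\mathcal P(\lambda_\sigma)\ge\frac1{120}\,\mathcal P(\lambda_\sigma).
\]
For $f\in\mathcal F$, Theorem~\ref{reduction}~(a) now implies that
$\mathcal P(\lambda_f)\le120\,\mathcal A(f)$, and hence
$\|f\|^2=\mathcal A(f)+\mathcal P(\lambda_f)\le121\,\mathcal A(f)$.
\prfe

\noindent
{\bf Remark.}
In the Newtonian limit the choice $c=1$ in the proof of Lemma~\ref{hardy}
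corresponds to the homologous displacement $\xi=r$ which underlies the
classical stability proofs. With $c=1$, however, the term
$b\,(3-3c-3u-h(1+b))$ is negative, and for $\beta_a$ close to $1$ it outweighs
$u\,(5c-4-u)$. Such speeds do occur near the center if $z$ is large. By taking
$4/5<c<1$ we give up part of the margin of the slow layers in order to
control the fast ones. We do not claim that the constant $1/16$ is optimal.

\section{Stability for arbitrary central redshift}
We call a steady state {\em linearly stable} if there is a constant $C$ such
that every solution of (\ref{lin}) with $f(0)\in\mathcal H$ satisfies
$\|f(t)\|\le C\|f(0)\|$ for all $t\in\mathbb{R}$. This excludes
exponentially growing modes as well as any slower growth.

\begin{thm}\label{stable}
Every steady state which satisfies {\rm(\ref{crit})} is linearly stable.
If $f(0)\in\mathcal F$, then
\[
\|f(t)\|\le11\,\|f(0)\|,\qquad t\in\mathbb{R}.
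\]
\end{thm}
\prf
If $f(0)\in\mathcal F$, then $f(t)\in\mathcal F$ by Lemma~\ref{cons}, and
\[
\|f(t)\|^2\le121\,\mathcal A(f(t))=121\,\mathcal A(f(0))\le121\,\|f(0)\|^2 .
\]
For general data Lemma~\ref{cons} shows that
$g:=f(t)-f(0)\in\mathcal F$ and $\mathcal A(f(0)+g)=\mathcal A(f(0))$. In
terms of the bilinear form associated with $\mathcal A$ it follows that
\[
\frac1{121}\|g\|^2\le\mathcal A(g)=-2\mathcal A(f(0),g)\le C\|f(0)\|\,\|g\| ,
\]
and thus $\|g\|\le C\|f(0)\|$.
\prfe

In order to verify (\ref{crit}) we use a virial argument which bounds the
field in terms of the ratio of pressure and density.

\begin{lem}\label{virial}
If a steady state satisfies $p_0\le\gamma\rho_0$ with a constant $\gamma>0$,
then for all $r>0$,
\[
\frac mr\le5\gamma,\qquad u\le\frac{1+3\gamma}{1-2m/r}\,\frac mr .
\]
\end{lem}
\prf
Since $\rho_0$ is decreasing, so is $m/r^3$, and hence
$s\le r\,(m(s)/m(r))^{1/3}$ for $s\le r$. By Lemma~\ref{basic},
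$-p_0'\ge\rho_0m/r^2$. Therefore
\[
\frac35\frac{m(r)^2}{r}\le\int_0^r\frac{m\,m'}{s}\dd s
\le-4\pi\int_0^rs^3p_0'\dd s\le12\pi\int_0^rs^2p_0\dd s\le3\gamma\,m(r).
\]
The second estimate follows from Lemma~\ref{basic}~(a), because
$4\pi r^2p_0\le3\gamma m/r$.
\prfe

\begin{cor}\label{steep}
If a steady state satisfies $-a\,\phi'(a)\ge101\,\phi(a)$ for $a\in I$, then
\[
p_0\le\frac{\rho_0}{100},\qquad\frac mr\le\frac1{20},\qquad
u\le\frac{103}{90}\,\frac mr<\frac1{16},
\]
and the steady state is linearly stable.
\end{cor}
\prf
By assumption and Lemma~\ref{basic}~(b),
\[
101\,p_0\le e^{\mu_0}\int w^2|\phi'(E)|\dd v=\rho_0+p_0 .
\]
We apply Lemma~\ref{virial} with $\gamma=1/100$ and then
Theorem~\ref{stable}.
\prfe

We now recall how one-parameter families of steady states are obtained.
Let $\phi(E)=\Phi(E/E_0)$, where
\begin{itemize}
\item[$(\Phi1)$]
$\Phi\in C(]0,\infty[)\cap C^1(]0,1[)$, $\Phi'<0$ on $]0,1[$, and $\Phi=0$ on
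$[1,\infty[$,
\item[$(\Phi2)$]
$\Phi(s)\ge C(1-s)^k$ for $s<1$ close to $1$, with $C>0$ and $0<k<3/2$.
\end{itemize}
In terms of $y:=\ln E_0-\mu_0$ we have $f_0=\Phi(e^{-y}\vv)$. Hence
$\rho_0=\hat\rho(y)$ and $p_0=\hat p(y)$ with increasing $C^1$ functions
$\hat\rho,\hat p$ which vanish for $y\le0$ and depend linearly on $\Phi$.
The static field equations become
\begin{equation}\label{ode}
y'=-\frac{m/r^2+4\pi r\,\hat p(y)}{1-2m/r},\qquad
m'=4\pi r^2\hat\rho(y),\qquad y(0)=\kappa,\quad m(0)=0 .
\end{equation}
We use the following result, see \cite{RaR} and also \cite{Rrev}. For every
$\kappa>0$ the problem (\ref{ode}) has a unique solution on $[0,\infty[$,
the function $y$ has a zero $R<\infty$, and with
\[
M:=m(R),\qquad E_0:=e^{y(\infty)}=\sqrt{1-2M/R}
\]
one obtains a steady state of radius $R$ and ADM mass $M$. Only the values of
$\Phi$ on $[e^{-\kappa},\infty[$ enter, so $\Phi$ may be unbounded near $0$;
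$f_0$ itself is always bounded and continuous. We denote this steady state by
$(\Phi,\kappa)$. Its central redshift is
\begin{equation}\label{redshift}
z(\kappa)=\frac{e^\kappa}{\sqrt{1-2M/R}}-1 .
\end{equation}
On its support $\vv\le e^\kappa$, so $p_0\le\frac13(1-e^{-2\kappa})\rho_0$,
and Lemma~\ref{virial} implies that
\begin{equation}\label{small}
\sup_{r>0}\frac mr\to0\quad\mbox{as}\ \kappa\to0 .
\end{equation}
The additional assumption which yields stability is
\begin{itemize}
\item[$(\Phi3)$]
$-s\,\Phi'(s)\ge101\,\Phi(s)$ for $0<s<1$.
\end{itemize}
It guarantees that $2m/r\le1/10$. As long as $\hat\rho(\kappa)$ and
$\hat p(\kappa)$ stay bounded we then have $|y'|\le Cr$ and $|m'|\le Cr^2$.
By the Arzel\`a-Ascoli theorem and uniqueness, the solution of (\ref{ode})
therefore depends continuously on $\kappa$, $\hat\rho$, and $\hat p$, locally
uniformly in $r$. Since $y$ is strictly decreasing, $R$ and $M$ are continuous
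as well.

\begin{thm}\label{main}
Let $\Phi$ satisfy $(\Phi1)$--$(\Phi3)$, for example
$\Phi(s)=(s^{-\nu}-1)_+$ with $\nu\ge101$. Then the steady state
$(\Phi,\kappa)$ is linearly stable for every $\kappa>0$, and the central
redshift $z(\kappa)$ attains every value in $]0,\infty[$.
\end{thm}
\prf
Stability follows from Corollary~\ref{steep}. By (\ref{redshift}) the function
$z$ is continuous with $z(\kappa)\ge e^\kappa-1$, and by (\ref{small}) it
tends to zero as $\kappa\to0$.
\prfe

\noindent
{\bf Remark.}
(a)
Large redshifts also occur among the stable relativistic King models. For
$\Phi(s)=(e^{(1-s)/\theta}-1)_+$ with $\theta>0$ we have
$-s\Phi'\ge s\Phi/\theta$. By Corollary~\ref{steep}, $(\Phi,\kappa)$ is
linearly stable whenever $\theta e^\kappa\le1/101$, and $\theta$ can be taken
as small as we like.

\smallskip\noindent
(b)
There is no conflict with the instability theorem in \cite{HLR}. Condition
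$(\Phi3)$ forces $\Phi$ to be unbounded near $s=0$, which is excluded there.
Part (a) shows that for bounded $\Phi$ the redshift beyond which instability
occurs cannot be chosen independently of $\Phi$.

\smallskip\noindent
(c)
For small redshift we obtain an explicit threshold which does not depend on
the ansatz: every steady state with $z\le0.07$ is linearly stable. Indeed,
$\lambda_0+\mu_0\le0$ gives $-\mu_0(r)\ge m/r$, and
$\mu_0(r)-\mu_0(0)\ge m/(2r)$ because $m/r^3$ decreases. Hence
$m/r\le\frac23\ln(1+z)<0.046$. Lemma~\ref{virial} applies with
$3\gamma=1-(1+z)^{-2}<0.13$ and yields $u<0.058$.

\section{Connection to the binding energy hypothesis}
The particle number and the fractional binding energy of the steady state
$(\Phi,\kappa)$ are
\[
N:=\int e^{\lambda_0}n_0\dd x\quad\mbox{with}\quad n_0:=\int f_0\dd v,
\qquad B_\Phi(\kappa):=\frac{N-M}{N}.
\]
The binding energy hypothesis asserts that for fixed $\Phi$ the steady states
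become unstable when $\kappa$ passes the first local maximum of $B_\Phi$.
It agrees with the numerical results for the standard models \cite{AR,I,ST},
while {\sc G\"unther}, {\sc Straub}, and {\sc Rein} \cite{GSR} found numerical
evidence against it for piecewise linear $\Phi$. We construct a family in
which the binding energy passes through a maximum although no member is
unstable. We begin with the behavior of $B_\Phi$ for small $\kappa$.

\begin{lem}\label{binding}
Let $\Phi$ satisfy $(\Phi1)$--$(\Phi3)$. Then $B_\Phi$ is continuous,
$B_\Phi>0$ on $]0,1]$, and $B_\Phi(\kappa)\to0$ as $\kappa\to0$.
\end{lem}
\prf
Continuity follows from the continuous dependence in (\ref{ode}). Since
$|v|^2/\vv=(\vv-1)(1+1/\vv)$ and $\vv\le e^\kappa$ on the support,
\[
(1+e^{-\kappa})(\rho_0-n_0)\le3p_0 .
\]
By Corollary~\ref{steep} this implies that $0.97\,\rho_0\le n_0$. An
integration by parts, Lemma~\ref{basic}~(b), and Corollary~\ref{steep} give
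\[
3\int p_0\dd x=\int(\rho_0+p_0)\,u\dd x
\le\frac{101}{97}\cdot\frac{103}{90}\int n_0\frac mr\dd x
\le\frac65\int n_0\frac mr\dd x .
\]
For $\kappa\le1$ we have $1+e^{-\kappa}>6/5$, and since
$e^{\lambda_0}\ge1+m/r$,
\[
N-M\ge\int n_0\frac mr\dd x-\int(\rho_0-n_0)\dd x>0 .
\]
Finally, $n_0\le\rho_0$ implies that $N\le M\max e^{\lambda_0}$, and the last
assertion follows from (\ref{small}).
\prfe

The idea is now to modify $\Phi$ in such a way that beyond a certain value of
$\kappa$ a very small, dense core appears. The core contributes almost
nothing to $M$ and $N$, but it lowers the value of $y$ seen by the rest of the
cluster, which therefore returns to an earlier member of the family.

\begin{thm}\label{counter}
For every $\delta\in]0,1]$ there exist a function $\Phi$ satisfying
$(\Phi1)$--$(\Phi3)$ and numbers $0<\kappa_1<\kappa_2\le\delta$ with
$B_\Phi(\kappa_2)<B_\Phi(\kappa_1)$. In particular, $B_\Phi$ has a local
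maximum in $]0,\delta[$, whereas $(\Phi,\kappa)$ is linearly stable for all
$\kappa>0$.
\end{thm}
\prf
Let $\Phi_0(s):=(s^{-101}-1)_+$. By Lemma~\ref{binding} there is a smallest
$\kappa_1\in]0,\delta/2]$ at which $B_{\Phi_0}$ attains its maximum over
$]0,\delta/2]$, so that
\begin{equation}\label{first}
B_{\Phi_0}(\kappa)<B_{\Phi_0}(\kappa_1),\qquad0<\kappa<\kappa_1 .
\end{equation}
The functions $\Phi_c:=\Phi_0^{5/4}$ and
\[
\Phi_A(s):=\Phi_0(s)+A\,\Phi_c(e^{\kappa_1}s),\qquad A>0,
\]
satisfy $(\Phi1)$--$(\Phi3)$. The second term in $\Phi_A$ is inactive where
$y\le\kappa_1$, and hence $B_{\Phi_A}(\kappa_1)=B_{\Phi_0}(\kappa_1)$.

For $\tau>0$ let $(y_c,m_c)$ be the solution of (\ref{ode}) belonging to
$(\Phi_c,\tau)$, with radius $R_c$ and mass $M_c$, and let
$d:=-y_c(\infty)=-\frac12\ln(1-2M_c/R_c)>0$. By (\ref{small}) we can fix
$\tau\le\delta/2$ such that $d<\kappa_1$. We put $\kappa_2:=\kappa_1+\tau$
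and claim that
\begin{equation}\label{retrace}
B_{\Phi_A}(\kappa_2)\to B_{\Phi_0}(\kappa_1-d)\quad\mbox{as}\ A\to\infty .
\end{equation}

Let $(y_A,m_A)$ be the solution belonging to $(\Phi_A,\kappa_2)$, and recall
that $2m_A/r\le1/10$. The rescaled functions
\[
\tilde y(r):=y_A(A^{-1/2}r)-\kappa_1,\qquad
\tilde m(r):=A^{1/2}m_A(A^{-1/2}r)
\]
solve (\ref{ode}) with central value $\tau$, with the density function
$\hat\rho_c+A^{-1}\hat\rho_0(\cdot+\kappa_1)$, and with the analogous pressure
function; the indices $c$ and $0$ refer to $\Phi_c$ and $\Phi_0$. They
therefore converge locally uniformly to $(y_c,m_c)$. Let
\[
r_A:=2R_cA^{-1/2},\qquad M_A:=m_A(r_A).
\]
Then $M_A\to0$, and $y_A(r_A)<\kappa_1$ for large $A$. Since
$y_c+\frac12\ln(1-2M_c/r)=-d$ for $r\ge R_c$, we also have
\[
\eta_A:=y_A(r_A)+\frac12\ln\left(1-\frac{2M_A}{r_A}\right)\to\kappa_1-d .
\]

For $r\ge r_A$ the pair $(y_A,m_A)$ solves the differential equations for
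$\Phi_0$, and the density and pressure are bounded there by
$\hat\rho_0(\kappa_1)$ and $\hat p_0(\kappa_1)$. Consequently, uniformly in
large $A$ and $r\ge r_A$,
\[
m_A(r)=M_A+O(r^3),\qquad y_A'(r)=-\frac{M_A}{r(r-2M_A)}+O(r),
\]
and after integration
\[
y_A(r)=\eta_A-\frac12\ln\left(1-\frac{2M_A}{r}\right)+O(r^2).
\]
Thus every sequence $A\to\infty$ has a subsequence along which $(y_A,m_A)$
converges locally uniformly on $]0,\infty[$. The limit solves the equations
for $\Phi_0$ with $m=O(r^3)$ and $y=\kappa_1-d+O(r^2)$. By uniqueness it is
the solution belonging to $(\Phi_0,\kappa_1-d)$.

The limiting function $y$ becomes negative at a finite radius. Hence the
supports are uniformly bounded, and the ADM masses converge. The region
$r<r_A$ contributes at most $2M_A\to0$ to the particle number, and the
contribution of $r>r_A$ converges by dominated convergence. This proves
(\ref{retrace}).

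By (\ref{first}) and (\ref{retrace}), $\Phi:=\Phi_A$ satisfies
$B_\Phi(\kappa_2)<B_\Phi(\kappa_1)$ if $A$ is large. Since $B_\Phi$ is
continuous and tends to zero as $\kappa\to0$, its maximum over $]0,\kappa_2]$
is attained at an interior point. Stability for all $\kappa>0$ follows from
Theorem~\ref{main}.
\prfe

\noindent
{\bf Remark.}
(a)
The failure of the hypothesis is not caused by the singularity of $\Phi$ at
$s=0$. Given $K>1$ we can replace $\Phi$ on $]0,e^{-K}[$ by a bounded function
such that $(\Phi1)$ still holds. This does not affect the steady states with
$\kappa\le K$, so they remain stable, while the binding energy still has a
maximum below $\delta$.

\smallskip\noindent
(b)
A weaker form of the hypothesis, which is supported by the numerical results
in \cite{GSR}, states that the steady states are stable {\em at least} up to
the first maximum of the binding energy. Our results neither prove nor
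disprove this statement.

\end{document}
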